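# Deformed Cartan matrices beyond symmetrizable type, and preprojective algebras over general rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujita and Murakami categorified a deformation of each symmetrizable generalized Cartan matrix. They proved that its inverse is positive in infinite type and expressed the inverse through a braid group action. We extend all three results to a class of deformations that covers every generalized Cartan matrix, symmetrizable or not. The class allows an independent parameter for each conjugacy class of reflections, and it contains the Kimura–Pestun matrix of every connected fractional quiver. We determine exactly the words for which the braid formula holds, and we prove that our class is the largest possible when $c_{ij}c_{ji}\le4$. The main tool is a projectivity and exactness theorem for preprojective algebras over arbitrary commutative or noetherian rings. It also proves Kaplan's conjectures on the Hilbert series and flatness of decorated preprojective algebras.

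## 1. Introduction

### 1.1. Known results

Let $C=(c_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix (GCM) with symmetrizer $D=\operatorname{diag}(d_i)$. For $c_{ij}<0$ put $g_{ij}=\gcd(|c_{ij}|,|c_{ji}|)$, $d_{ij}=\gcd(d_i,d_j)$ and $f_{ij}=d_j/d_{ij}$. Extending their work in finite type [FM1], Fujita and Murakami [FM2] study the matrix with nonzero entries

$$C_{ii}(q,t,\mu)=q^{d_i}t^{-1}+q^{-d_i}t,\qquad C_{ij}(q,t,\mu)=-[f_{ij}]_{q^{d_i}}\sum_{g=1}^{g_{ij}}\mu_{ij}^{(g)}. \tag{1}$$

Here $[f]_q=(q^f-q^{-f})/(q-q^{-1})$ and $\mu_{ij}^{(g)}\mu_{ji}^{(g)}=1$. Their main theorem has three parts.

1. The matrix (1) and its inverse are given by Euler–Poincaré pairings over the generalized preprojective algebra of Geiss–Leclerc–Schröer [GLS].
2. In infinite type, the entries of the inverse are graded dimensions, so their coefficients are non-negative.
3. The inverse is given by a braid group formula along any infinite reduced word in which every index occurs infinitely often. In finite type, periodic extensions of reduced words for $w_0$ are used.

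To my knowledge, this is the most general previous result on these questions. It covers the mass-deformed Cartan matrix of Kimura–Pestun [KP] only if $f_{ij}=1$ or $f_{ji}=1$ on every edge [FM2, §3.1].

The proof rests on the local freeness of the algebra of [GLS] and the exactness of its Koszul complex. Results of this kind are also known:

- over semisimple base rings [EE, CN, Hub];
- for bimodules of rank $(2,2)$ over smooth schemes [VdB];
- for commutative Frobenius extensions of rank $4$ [TP].

Külshammer [Kül] defined preprojective algebras over general base algebras. For quivers decorated by Frobenius algebras, Kaplan [Kap] conjectured the Hilbert series and settled the Dynkin case.

### 1.2. Balanced deformations

Let $I$ be a finite set, $G$ a multiplicative abelian group, and $\mathbb N=\mathbb Z_{\ge0}$. A *deformation* is a matrix

$$\mathsf C=1-tA+t^2Z,\qquad A_{ij}\in\mathbb N[G],\qquad Z=\operatorname{diag}(z_i),\quad z_i\in G.$$

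Let $B=(b_{ij})$ be the specialization of $A$ under $G\to1$. We require that $b_{ij}=0$ if and only if $b_{ji}=0$, and that the graph of $B$ is connected. We call $\mathsf C$ *loop-free* if all $b_{ii}=0$, that is, if $C=2-B$ is a GCM.

Let $\lambda$ be the Perron–Frobenius eigenvalue of $B$. The type is *finite* if $\lambda<2$ and *infinite* otherwise. For GCMs this is the usual notion [Kac, Theorem 4.3].

Write $r\mapsto\bar r$ for the linear extension of $g\mapsto g^{-1}$. A *palindrome* is a pair $(p,\sigma)\in\mathbb N[G]\times G$ such that either $p=\sigma=1$, or

$$p=1+r+\sigma\quad\text{with } r\in\mathbb N[G],\ \sigma\bar r=r.$$

An example is the progression $(1+y+\dots+y^{f-1},\,y^{f-1})$ of length $f$ and ratio $y$.

**Definition.** A deformation is *balanced* if it arises as follows. Take a finite double quiver on $I$, with its fixed-point-free arrow-reversing involution $a\mapsto a^*$. Give each arrow an element $m_a\in G$ and a palindrome $(p_a,\sigma_a)$ such that

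$$A_{ij}=\sum_{a:j\to i}m_ap_a,\qquad z_i=m_am_{a^*}\sigma_a\quad\text{for every }a:j\to i. \tag{2}$$

**Examples.**

**(a)** The matrix $\mathsf C=tq^{-D}C(q,t,\mu)$ is balanced, with $z_i=q^{-2d_i}$. Use $g_{ij}$ arrows $j\to i$, with $m_a=q^{-d_if_{ij}}\mu_{ij}^{(g)}$ and progressions of length $f_{ij}$ and ratio $q^{2d_i}$.

**(b)** Up to a diagonal factor and a monomial change of variables, the Kimura–Pestun matrix is (1) with $[f_{ij}]_{q^{d_i}}$ replaced by $[f_{ij}]_{q^{d_{ij}}}$ [FM2, §3.1]. After multiplication by $tq^{-D}$ it is always balanced. Take $m_a=q^{d_{ij}-d_i-d_j}\mu_{ij}^{(g)}$, length $f_{ij}$ and ratio $q^{2d_{ij}}$. The same choice works for loops.

**(c)** Take any indecomposable GCM, and any elements $z_i$ such that $z_i=z_j$ whenever $c_{ij}c_{ji}=1$. Use one pair of arrows for each edge, with progressions of lengths $|c_{ij}|$ and $|c_{ji}|$. Then (2) can be solved as soon as their ratios satisfy

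$$y_a^{|c_{ij}|-1}\big/y_{a^*}^{|c_{ji}|-1}=z_i/z_j.$$

This is always possible after adjoining roots to $G$. A non-symmetrizable example with three independent parameters is $I=\mathbb Z/3$, $A_{i,i+1}=1$, $A_{i+1,i}=z_i+z_{i+1}$.

### 1.3. New results

Write $\dim$ for the $(G\times t^{\mathbb Z})$-graded dimension. For a graded right module $Y$ and a graded left module $X$ over an algebra $\Pi$, put

$$\langle Y,X\rangle=\sum_{p\ge0}(-1)^p\dim\operatorname{Tor}_p^\Pi(Y,X).$$

Let $\alpha_j$ be the standard column vectors and $\pi_i$ the diagonal matrix units. For loop-free $\mathsf C$, put $T_i=1-\pi_i\mathsf C$, so that $T_i\alpha_j=\alpha_j-\mathsf C_{ij}\alpha_i$. These matrices deform the simple reflections $s_i$ of the Weyl group $W$. In example (a) they are the operators of [FM2].

**Theorem A.** *Let $\mathsf C$ be balanced and let $\Bbbk$ be any field. There is a $(G\times t^{\mathbb Z})$-graded preprojective $\Bbbk$-algebra $\Pi$ with the following properties. Its part of $t$-degree zero is a product $H=\prod H_i$ of commutative local algebras, with idempotents $e_i$ and residue modules $S_i=\Bbbk$. Put*

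$$E_i=e_i\Pi/e_i\Pi_{\ge1},\qquad \bar P_j=\Pi\otimes_HS_j,\qquad \mathsf P_{ij}=\langle e_i\Pi,\bar P_j\rangle=\dim e_i\bar P_j.$$

1. *In infinite type, $\langle E_i,S_j\rangle=\mathsf C_{ij}$ and $\mathsf C^{-1}=\mathsf P$. In particular, $\mathsf C^{-1}$ has entries in $\mathbb N[G][[t]]$.*
2. *In finite type, $\lambda=2\cos(\pi/h)$ for an integer $h\ge2$, and there is a monomial matrix $\mathsf N$ with nonzero entries in $G$ such that*
$$(\langle E_i,S_j\rangle)_{i,j}=(1+t^h\mathsf N)^{-1}\mathsf C,\qquad \mathsf C^{-1}=\mathsf P(1+t^h\mathsf N)^{-1}.$$
3. *If $\mathsf C$ is loop-free, both the matrices $T_i$ and the ideals $J_i=\Pi(1-e_i)\Pi$ satisfy the braid relations. Hence $T_w$ and $J_w$ are defined for $w\in W$. If $\ell(ws_j)>\ell(w)$, then $T_w\alpha_j$ is the graded dimension vector of $J_w\otimes_\Pi S_j$.*

Since $\det T_i=-t^2z_i$, the braid relations force $z_i=z_j$ when $c_{ij}c_{ji}=1$. Thus example (c) has as many diagonal parameters as possible. The $T_i$ form a reflection representation of a Hecke algebra with unequal parameters, of the kind introduced in [CIK].

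**Theorem B.** *Let $\mathsf C$ be any loop-free deformation and $(i_k)_{k\ge1}$ any sequence in $I$. The $t$-adic identities*

$$\mathsf C^{-1}\alpha_j=\sum_{k:\ i_k=j}T_{i_1}\cdots T_{i_{k-1}}\alpha_j\qquad(j\in I) \tag{3}$$

*hold if and only if every index occurs infinitely often. If $\mathsf C$ is balanced, all the summands have non-negative coefficients if and only if every initial segment of the sequence is reduced.*

**Theorem C.** *Let $G$ be torsion-free, and let $\mathsf C$ be loop-free with $c_{ij}c_{ji}\le4$ for all $i\neq j$. The following are equivalent.*

1. *$\mathsf C$ is balanced.*
2. *$\mathsf C$ has a realization by a graded preprojective algebra, in the sense of §3.2.*
3. *$T_{i_1}\cdots T_{i_{r-1}}\alpha_{i_r}$ has non-negative coefficients for every reduced word $(i_1,\dots,i_r)$.*

This classification covers all finite and affine types, and all hyperbolic types of rank at least three. We make no necessity claim when some $c_{ij}c_{ji}>4$.

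Non-symmetrizable matrices cannot be realized over finite-dimensional base algebras (§3.2). We therefore work in the following setting. Unadorned tensor products are over $H$.

**Definition.** A *Frobenius datum* consists of:

- a product $H=\prod_{i\in I}H_i$ of nonzero rings, each commutative or one-sided noetherian;
- an $H$-bimodule $M$ such that $e_iMe_j$ is a free right $H_j$-module of finite rank $b_{ij}$;
- an element $\rho=\sum x_\nu\otimes y_\nu\in M\otimes M$ commuting with $H$, for which there is a bimodule map $\epsilon:M\otimes M\to H$ satisfying

$$\sum x_\nu\,\epsilon(y_\nu\otimes m)=m=\sum\epsilon(m\otimes x_\nu)\,y_\nu\qquad(m\in M). \tag{4}$$

Its *preprojective algebra* is $\Pi=T_H(M)/(\rho)=\bigoplus_{n\ge0}\Pi_n$. Put $\Pi_{-1}=0$. Define polynomials by $V_{-1}=0$, $V_0=1$ and $V_{n+1}=xV_n-V_{n-1}$.

**Theorem D.** *Consider a Frobenius datum whose matrix $B=(b_{ij})$ has connected graph and Perron–Frobenius eigenvalue $\lambda$. Either $\lambda\ge2$, in which case put $h=\infty$, or $\lambda=2\cos(\pi/h)$ for an integer $h\ge2$.*

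*For $0\le n\le h-2$, the right $H_j$-module $e_i\Pi_ne_j$ and the left $H_j$-module $e_j\Pi_ne_i$ are stably free of rank $V_n(B)_{ij}$. Moreover, the sequence*

$$0\to\Pi_{n-1}\xrightarrow{\psi_n}M\otimes\Pi_n\xrightarrow{\varphi_{n+1}}\Pi_{n+1}\to0 \tag{5}$$

*is exact and splits as a sequence of right $H$-modules. Here $\psi_n(p)=\sum x_\nu\otimes y_\nu p$, and $\varphi_{n+1}$ is multiplication. If $h<\infty$, then $\Pi_n=0$ for $n\ge h-1$.*

Kaplan's conjectures follow in Corollary E.

## 2. Proof of Theorem D

### 2.1. Preliminaries

We use only one property of the rings $H_i$: every quotient ring $R$ is *stably finite*, meaning that $P\oplus R^s\cong R^s$ implies $P=0$. This holds for commutative rings and for one-sided noetherian rings, and it is left-right symmetric [Lam, §1].

An $H_j$-module $P$ is *stably free of rank* $r\in\mathbb Z$ if $P\oplus H_j^s\cong H_j^{s+r}$ for some $s$.

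**Lemma 1.** *For such a module, $r\ge0$. If $r=0$, then $P=0$. If $r>0$, then $P$ is a generator: $H_j$ is a summand of a finite direct sum of copies of $P$.*

*Proof.* The first two statements follow from stable finiteness. For the third, let $\mathfrak t$ be the trace ideal of the right module $P$. The dual basis lemma gives $P\mathfrak t=P$. Hence $(H_j/\mathfrak t)^s\cong(H_j/\mathfrak t)^{s+r}$, which forces $\mathfrak t=H_j$. Left modules are treated in the same way. ∎

By (4), the map $y\mapsto\epsilon(y\otimes-)$ identifies $M$ with its dual as a right $H$-module. The inverse is $f\mapsto\sum f(x_\nu)y_\nu$. In particular,

$$e_jMe_i\ \text{ is a free left $H_j$-module of rank } b_{ij}. \tag{6}$$

Taking opposite rings and reversing tensor factors therefore gives a Frobenius datum with the same matrix $B$ and with algebra $\Pi^{\rm op}$.

Let $\omega$ be a positive row vector with $\omega B=\lambda\omega$. Define $h-1$ to be the least $n\ge1$ with $V_n(\lambda)\le0$, and put $h=\infty$ if there is none. We have $V_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$, and $V_n(\lambda)\ge n+1$ for $\lambda\ge2$. So $h=\infty$ exactly when $\lambda\ge2$. Since $\omega V_n(B)=V_n(\lambda)\omega$,

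$$\text{no column of $V_n(B)$ vanishes for } 0\le n\le h-2. \tag{7}$$

By the presentation of $\Pi$, the map $\varphi_{n+1}$ is a cokernel of $\psi_n$. For a left $H$-module $N$, write $\Pi_nN=\Pi_n\otimes N$. We keep the names $\varphi_n,\psi_n$ for the maps tensored with $N$.

For an $H$-linear map $f:M\otimes X\to Y$, define

$$f^\flat:X\to M\otimes Y,\qquad f^\flat(\xi)=\sum x_\nu\otimes f(y_\nu\otimes\xi).$$

By (4), $f=(\epsilon\otimes1)(1\otimes f^\flat)$, so $f^\flat$ determines $f$. Also $\varphi_n^\flat=\psi_n$. Hence, for $H$-linear maps $u:\Pi_{n-1}N'\to\Pi_{n-1}N$ and $v:\Pi_nN'\to\Pi_nN$,

$$v\varphi_n=\varphi_n(1\otimes u)\quad\Longleftrightarrow\quad(1\otimes v)\psi_n=\psi_nu. \tag{8}$$

Call $(u,v)$ an *$n$-pair* if these conditions hold.

### 2.2. The induction

We prove the following statements together, for the datum and its opposite.

- $(\mathrm P_n)$ The assertions of Theorem D on stable freeness and ranks hold on both sides in all degrees at most $n$.
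- $(\mathrm F_n)$ For all left $H$-modules $N',N$, every $n$-pair equals $(1\otimes g,1\otimes g)$ for some $H$-linear map $g:N'\to N$.

Both are clear for $n=0$. Assume them for some $n\le h-2$.

**Step 1: $\psi_n$ is injective on $\Pi_{n-1}N$ for every $N$.**

We may assume $n\ge1$. By $(\mathrm P_n)$, (7) and Lemma 1, the left $H$-module $\Pi_{n-1}$ and the right $H$-module $\Pi_n$ are generators.

Let $K\subset\Pi_{n-1}N$ be the kernel of $\psi_n$, and let $u:\Pi_{n-1}\to K$ be any left $H$-linear map. By the second condition in (8), $(u,0)$ is an $n$-pair with $N'=H$. So there is $g:H\to N$ with

$$u=1_{\Pi_{n-1}}\otimes g,\qquad 0=1_{\Pi_n}\otimes g.$$

Since $\Pi_n$ is a right generator, $g=0$, and hence $u=0$. Thus $\operatorname{Hom}_H(\Pi_{n-1},K)=0$. Since $\Pi_{n-1}$ is a left generator, $K=0$.

**Step 2: $(\mathrm F_{n+1})$ holds.**

This is the usual argument for reflection functors [BGP]. Let $(v,w)$ be an $(n+1)$-pair, so that $w\varphi_{n+1}=\varphi_{n+1}(1\otimes v)$. Then $1\otimes v$ maps $\ker\varphi_{n+1}=\operatorname{im}\psi_n$ for $N'$ into the corresponding submodule for $N$. By Step 1, there is an $H$-linear map $u$ with $(1\otimes v)\psi_n=\psi_nu$.

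Thus $(u,v)$ is an $n$-pair, and $v=1\otimes g$ for some $g$. Since $\varphi_{n+1}$ is surjective, also $w=1\otimes g$.

**Step 3: $(\mathrm P_{n+1})$ holds.**

Step 1 with $N=H$ shows that (5) is exact. As right modules,

$$e_iM\otimes\Pi_ne_j\cong\bigoplus_l(e_l\Pi_ne_j)^{b_{il}}.$$

So (5) is a resolution of $\Pi_{n+1}$ by finitely generated projective right $H$-modules. Step 1 gives $\operatorname{Tor}_1^H(\Pi_{n+1},N)=0$ for all $N$. Hence $\Pi_{n+1}$ is flat and finitely presented, and therefore projective.

It follows that (5) splits, and that $e_i\Pi_{n+1}e_j$ is stably free of rank

$$(BV_n(B)-V_{n-1}(B))_{ij}=V_{n+1}(B)_{ij}.$$

The same three steps for the opposite datum give the statement for left modules. This completes the induction.

Finally, suppose $h<\infty$. By $(\mathrm P_{h-1})$ and Lemma 1, $V_{h-1}(B)$ has non-negative entries. But $\omega V_{h-1}(B)=V_{h-1}(\lambda)\omega\le0$. Hence $V_{h-1}(B)=0$ and $V_{h-1}(\lambda)=0$. By the minimality of $h$, we get $\lambda=2\cos(\pi/h)$. Lemma 1 gives $\Pi_{h-1}=0$, so all higher components vanish as well. ∎

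## 3. Constructions

### 3.1. Frobenius extensions and Kaplan's conjectures

Call a ring extension $R\subset K$ *free Frobenius* if there are an $R$-bimodule map $\operatorname{tr}:K\to R$, a finite right $R$-basis $(u_\nu)$ of $K$, and elements $v_\nu\in K$ such that

$$\sum u_\nu\operatorname{tr}(v_\nu x)=x=\sum\operatorname{tr}(xu_\nu)v_\nu\qquad(x\in K). \tag{9}$$

The *Casimir element* $\sum u_\nu\otimes v_\nu\in K\otimes_RK$ commutes with $K$, because

$$\sum_\nu xu_\nu\otimes v_\nu=\sum_{\kappa,\nu}u_\kappa\otimes\operatorname{tr}(v_\kappa xu_\nu)v_\nu=\sum_\kappa u_\kappa\otimes v_\kappa x.$$

We need two standard examples.

- $K=U\otimes_\Bbbk R$, where $U$ is a finite-dimensional Frobenius algebra. Use dual bases of $U$.
- $K=R[y]/(y^f-r)$, with $R$ commutative. The trace is the coefficient of $y^{f-1}$, and the Casimir element is $\sum_{k<f}y^k\otimes y^{f-1-k}$.

**Lemma 2.** *Given a double quiver, choose rings $K_a=K_{a^*}$ and, for each $a:j\to i$, a free Frobenius embedding $\iota_a:H_j\to K_a$. Let $M_a=K_a$, with right $H_j$-action through $\iota_a$ and left $H_i$-action through $\iota_{a^*}$. Let $c_a\in M_a\otimes M_{a^*}$ be the Casimir element of $\iota_a$. For any signs $\eta_a=\pm1$,*

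$$M=\bigoplus_aM_a,\qquad\rho=\sum_a\eta_ac_a$$

*define a Frobenius datum.*

*Proof.* We have seen that $\rho$ commutes with $H$. Put $\epsilon(y\otimes x)=\eta_a\operatorname{tr}_a(yx)$ on $M_{a^*}\otimes M_a$, and $\epsilon=0$ on all remaining summands. Then (4) is (9). ∎

Kaplan's *condition (F)* places a finite-dimensional symmetric Frobenius algebra $H_i$ at each vertex of a quiver. Each arrow carries either $H_i\otimes_\Bbbk H_j$ or, when $H_i=H_j$, the regular bimodule. The defining relation of his decorated preprojective algebra is the signed sum of the Casimir elements [Kap, §1].

**Corollary E.** *Consider a connected non-Dynkin decorated quiver satisfying condition (F). Let $M$ be the bimodule of its double, and put*

$$\Delta=\operatorname{diag}(\dim_\Bbbk H_i),\qquad L_{ij}=\frac{\dim_\Bbbk e_iMe_j}{\dim_\Bbbk H_i}.$$

*Then the matrix Hilbert series of its preprojective algebra is*

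$$\Delta\,(1-tL+t^2)^{-1},$$

*as conjectured in [Kap]. In every type, the Hilbert series is unchanged by flat Frobenius deformations of the decoration, as also conjectured there.*

*Proof.* The algebra is the one given by Lemma 2 with $K_a=H_i\otimes_\Bbbk H_j$ or $K_a=H_i$. Non-Dynkin means that the symmetrizable matrix $2-L$ is not positive definite, that is, $\lambda\ge2$. By Theorem D the Hilbert series is

$$\sum_{n\ge0}t^nV_n(B)\Delta=(1-tB+t^2)^{-1}\Delta.$$

Now use $B\Delta=\Delta L$. In the Dynkin case the sum stops at $n=h-2$. In both cases it depends only on the dimensions of the algebras and bimodules, which flat deformations preserve. ∎

### 3.2. Realizing balanced deformations

A *realization* of $\mathsf C=1-tA+t^2Z$ over $\Bbbk$ is a Frobenius datum such that:

- each $H_i$ is a $G$-graded $\Bbbk$-algebra with a graded augmentation $H_i\to\Bbbk$, which defines a module $S_i$;
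- $M$ is a graded bimodule on which $\Bbbk$ acts centrally;
- $e_iMe_j$ has a homogeneous right basis whose degrees sum to $A_{ij}$ in $\mathbb N[G]$;
- $e_i\rho$ is homogeneous of $G$-degree $z_i$.

We place $M$ in $t$-degree one.

**Proposition 3.** *Every balanced deformation has a realization over every field, with all $H_i$ commutative and local.*

*Proof.* First, each palindrome $(p,\sigma)$ comes from a graded commutative local Frobenius algebra $U$ with $\dim U=p$ and Casimir element of degree $\sigma$. If $p=1$, take $U=\Bbbk$.

Otherwise write $p=1+r+\sigma$ and choose a graded vector space $F$ with $\dim F=r$. Since $\sigma\bar r=r$, there is a nondegenerate symmetric form on $F$ pairing $F_g$ with $F_{\sigma/g}$. When $g^2=\sigma$, use the standard dot product on $F_g$. Put

$$U=\Bbbk1\oplus F\oplus\Bbbk s,\qquad\deg s=\sigma,\qquad xy=(x,y)s\ \ (x,y\in F),\qquad sF=0,\quad s^2=0.$$

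The coefficient of $s$ is a Frobenius form, and the degrees of dual homogeneous basis elements have product $\sigma$.

Let $U_a$ be the algebra attached to $(p_a,\sigma_a)$. We now use a multiplicative Eilenberg swindle. Let

$$R=\bigotimes_a\,(U_a\otimes_\Bbbk U_a\otimes_\Bbbk\cdots)$$

be the tensor product over $\Bbbk$ of countably many copies of every $U_a$, that is, the union of the finite tensor products. It is a graded commutative local algebra with residue field $\Bbbk$. Reindexing the factors gives graded isomorphisms $\theta_a:U_a\otimes_\Bbbk R\to R$.

Apply Lemma 2 with $H_i=K_a=R$ and $\iota_a(x)=\theta_a(1\otimes x)$, and shift the grading of $M_a$ by $m_a$. Then $M_a$ has a homogeneous right basis with degree sum $m_ap_a$, and $c_a$ has degree $m_am_{a^*}\sigma_a$. By (2), this realizes $\mathsf C$. ∎

**Finite-dimensional base algebras.** If all $H_i$ are finite-dimensional, then (6) gives $b_{ij}\dim_\Bbbk H_j=b_{ji}\dim_\Bbbk H_i$, so $B$ is symmetrizable. Infinite-dimensional base algebras are therefore unavoidable in Proposition 3.

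Examples (a) and (b) do admit finite-dimensional ones. Let $d$ be a common multiple of the $d_i$, and take $H_i=\Bbbk[\varepsilon_i]/(\varepsilon_i^{d/d_i})$ with $\deg\varepsilon_i=q^{2d_i}$.

- For (a), take $K_a=(H_i\otimes_\Bbbk H_j)/(\varepsilon_i^{f_{ij}}-\varepsilon_j^{f_{ji}})$. With signs given by an orientation, Lemma 2 yields the graded algebra used in [FM2].
- For (b), take $K_a=\Bbbk[y]/(y^{d/d_{ij}})$, with $\deg y=q^{2d_{ij}}$, $\varepsilon_i\mapsto y^{f_{ji}}$ and $\varepsilon_j\mapsto y^{f_{ij}}$.

In both cases the extensions have the form $R[y]/(y^f-r)$.

Sections 4 and 5 prove parts (1)–(3) of Theorem A for *every* realization. In particular, they apply to the algebra used in [FM2].

## 4. Proof of Theorem A(1) and A(2)

Write $\underline{\dim}\,X=\sum_i(\dim e_iX)\alpha_i$. For a finite-dimensional graded left $H$-module $N$, we have

$$\underline{\dim}(M\otimes N)=tA\,\underline{\dim}\,N.$$

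The sequence (5) stays exact after tensoring with $N$, and $\psi_n$ has degree $t^2z_i$ at the vertex $i$. Hence, for $n\le h-1$,

$$\underline{\dim}\,\Pi_nN=t^n\mathsf P_n\,\underline{\dim}\,N, \tag{10}$$

where $\mathsf P_{-1}=0$, $\mathsf P_0=1$ and $\mathsf P_{n+1}=A\mathsf P_n-Z\mathsf P_{n-1}$. Taking $N=S_j$ gives $\mathsf P=\sum_{n=0}^{h-2}t^n\mathsf P_n$.

If $h=\infty$, the recursion says that $\mathsf C\mathsf P=1$. If $h<\infty$, then $\mathsf P_{h-1}=0$, and the recursion gives

$$\mathsf C\mathsf P=1+t^h\mathsf N,\qquad\mathsf N=Z\mathsf P_{h-2}.$$

The identity $V_n^2-V_{n+1}V_{n-1}=1$ shows that $V_{h-2}(B)^2=1$. A non-negative integer matrix with a non-negative integer inverse is a permutation matrix. Since $\mathsf P_{h-2}$ has entries in $\mathbb N[G]$ and specializes to $V_{h-2}(B)$, the matrix $\mathsf N$ is monomial with nonzero entries in $G$.

It remains to show that $(\langle E_i,S_j\rangle)=\mathsf P^{-1}$. The normalized bar resolution of $E_i$ relative to $H$ has terms $e_i(\Pi_{\ge1})^{\otimes p}\otimes\Pi$. By Theorem D, $\Pi_{\ge1}$ is a projective right $H$-module, so these terms are projective right $\Pi$-modules.

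After applying $-\otimes_\Pi S_j$, the $p$-th term has graded dimension $((\mathsf P-1)^p)_{ij}$ by (10). This is divisible by $t^p$. The Euler characteristic is therefore defined in each degree, and

$$(\langle E_i,S_j\rangle)=\sum_{p\ge0}(1-\mathsf P)^p=\mathsf P^{-1}.\qquad∎$$

## 5. Proof of Theorem A(3)

Let $\mathsf C$ be loop-free. The group $W$ is a Coxeter group in which $s_ks_l$ has order $h_{kl}=2,3,4,6,\infty$ according as $b_{kl}b_{lk}=0,1,2,3$ or at least $4$ [Kac, Proposition 3.13]. We have $\Pi/J_i=H_i=E_i$, and we regard $H_i$-modules as $\Pi$-modules through this quotient.

The ideals $J_w$ follow [BIRS, FG]. Our induction follows the classical reduction to rank two in the proof of positivity of roots [Hum, §5.4].

### 5.1. Rank two

Fix $k\ne l$. Put $e=e_k+e_l$, $\mathfrak a=\Pi(1-e)\Pi$ and $\Pi'=\Pi/\mathfrak a$. Then $\Pi'$ is the preprojective algebra of the datum

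$$\Big(eH,\ eMe,\ \sum ex_\nu e\otimes ey_\nu e\Big).$$

If $b_{kl}\neq0$, its Perron–Frobenius eigenvalue is $\sqrt{b_{kl}b_{lk}}$, so Theorem D applies with $h=h_{kl}$. If $b_{kl}=0$, the conclusions of Theorem D hold trivially with $h=2$.

The image of $J_l$ in $\Pi'$ is $H_k\oplus\Pi'_{\ge1}$, and symmetrically for $J_k$. Multiplying on the right by one factor at a time shows that the alternating product $\cdots J_kJ_l$ of $n\ge1$ factors has image

$$\Pi'_{n-1}e_k\oplus\Pi'_{\ge n}. \tag{11}$$

Every such product contains $\mathfrak a$, since $\mathfrak a^2=\mathfrak a\subset J_k\cap J_l$. If $h_{kl}<\infty$, then (11) vanishes for $n=h_{kl}$. Both alternating products of that length therefore equal $\mathfrak a$. This proves the braid relations for the ideals.

### 5.2. Infinite type

Summing (5) over $n$ gives a projective resolution of right $\Pi$-modules

$$0\to e_i\Pi\to e_iM\otimes\Pi\to e_i\Pi_{\ge1}\to0,$$

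whose first map has degree $t^2z_i$. Also $J_i=(1-e_i)\Pi\oplus e_i\Pi_{\ge1}$. For a left $\Pi$-module $X$, define

$$\delta_i^X:e_iX\to e_iM\otimes X,\qquad\xi\mapsto\sum x_\nu\otimes y_\nu\xi.$$

Then, as $H$-modules,

$$J_i\otimes_\Pi X=(1-e_i)X\oplus\operatorname{coker}\delta_i^X,\qquad\operatorname{Tor}_1^\Pi(J_i,X)=\ker\delta_i^X, \tag{12}$$

and the higher Tor groups vanish.

Put $\mathbf R_w=J_w\otimes_\Pi^{\mathbf L}-$ and $\mathbf R_i=\mathbf R_{s_i}$. Consider graded complexes with finite-dimensional total homology. By (12), $\mathbf R_i$ changes the Euler characteristic vector $\xi$ of such a complex only in coordinate $i$, where the new value is $t(A\xi)_i-t^2z_i\xi_i$. So **$\mathbf R_i$ acts on Euler characteristic vectors by $T_i$.**

**Lemma 4.** *Let $w=s_{i_1}\cdots s_{i_r}$ be a reduced expression.*

1. *$\mathbf R_w\cong\mathbf R_{i_1}\cdots\mathbf R_{i_r}$.*
2. *If $\ell(ws_k)>\ell(w)$, then $\operatorname{Tor}_p^\Pi(J_w,N)=0$ for all $p>0$ and all left $H_k$-modules $N$.*

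*Proof.* We use induction on $r$. The case $r=0$ is clear.

For (1), write $w=w's_i$ with $i=i_r$. By induction, $\operatorname{Tor}_{>0}^\Pi(J_{w'},E_i)=0$. Tensoring $0\to J_i\to\Pi\to E_i\to0$ with $J_{w'}$ gives

$$\operatorname{Tor}_{>0}^\Pi(J_{w'},J_i)=0,\qquad J_{w'}\otimes_\Pi J_i\cong J_{w'}J_i=J_w.$$

Thus $\mathbf R_w\cong\mathbf R_{w'}\mathbf R_i$. This proves (1) for all elements of length at most $r$.

For (2), choose $l$ with $\ell(ws_l)<\ell(w)$. Then $l\neq k$. Write $w=vu$, where $u\in\langle s_k,s_l\rangle$ and $v$ has minimal length in $w\langle s_k,s_l\rangle$. The lengths add, $\ell(v)<r$, and both $vs_k$ and $vs_l$ are longer than $v$.

Let $u_p=\cdots s_ks_l$ be the alternating product of length $p$. Since $\ell(us_k)>\ell(u)$, we have $u=u_n$ for some $1\le n\le h_{kl}-1$. For $0\le p\le n$, (11) gives

$$X_p:=J_{u_p}\otimes_\Pi N=(J_{u_p}/J_{u_p}J_k)\otimes N=(\Pi'_{\ge p-1}/\Pi'_{\ge p+1})\otimes N.$$

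This module has two layers, $\Pi'_{p-1}N$ and $\Pi'_pN$. One is an $H_k$-module and the other is an $H_l$-module.

Let $p<n$ and write $u_{p+1}=s_iu_p$. Then $e_iX_p=\Pi'_{p-1}N$, and $\delta_i^{X_p}$ is the map

$$\psi_p:\Pi'_{p-1}N\to eMe\otimes\Pi'_pN$$

for the algebra $\Pi'$. Since $p\le h_{kl}-2$, it is injective by Theorem D. By (12) and part (1), induction on $p$ gives $\mathbf R_uN\cong X_n$.

By the induction hypothesis for $v$, the functors $\operatorname{Tor}_{>0}^\Pi(J_v,-)$ vanish on both layers of $X_n$, and hence on $X_n$. Therefore $\mathbf R_wN\cong\mathbf R_vX_n$ is concentrated in degree zero. ∎

The isomorphisms in Lemma 4(1) come from multiplication, so they respect the grading. Hence $T_{i_1}\cdots T_{i_r}\alpha_j$ is the Euler characteristic vector of $\mathbf R_wS_j$, and it depends only on $w$ and $j$. This proves the braid relations for the $T_i$. If $\ell(ws_j)>\ell(w)$, Lemma 4(2) gives

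$$T_w\alpha_j=\underline{\dim}(J_w\otimes_\Pi S_j).$$

### 5.3. Finite type

Choose $i\in I$ and adjoin a vertex $0$ with $H_0=H_i$ and $z_0=z_i$. Join it to $i$ by two pairs of arrows as in Lemma 2, each with $K_a=H_i$ and grading shifts $m_a=1$, $m_{a^*}=z_i$. The enlarged datum realizes a loop-free deformation of infinite type. Its algebra $\widehat\Pi$ satisfies $\widehat\Pi/\widehat\Pi e_0\widehat\Pi=\Pi$.

For indices in $I$, the enlarged operators restrict to the original ones on the span of the $\alpha_j$, $j\in I$. Every product of the corresponding enlarged ideals contains the idempotent ideal $\widehat\Pi e_0\widehat\Pi$. So the modules

$$J_w\otimes_\Pi S_j=(J_w/J_wJ_j)\otimes S_j$$

are unchanged by the enlargement. The result follows from §5.2. Together with Proposition 3 and §4, this proves Theorem A. ∎

## 6. Proof of Theorem B

The convergence argument is a $t$-adic form of Gauss–Seidel iteration. Since $\pi_i\mathsf C=1-T_i$, telescoping gives

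$$\mathsf C^{-1}-\sum_{k=1}^rT_{i_1}\cdots T_{i_{k-1}}\pi_{i_k}=T_{i_1}\cdots T_{i_r}\mathsf C^{-1}. \tag{13}$$

Modulo $t$ we have $T_i\equiv1-\pi_i$. So any product in which every $T_i$ occurs is divisible by $t$. If every index occurs infinitely often, the sequence splits into infinitely many consecutive blocks that each contain every index. The right side of (13) then tends to zero, and (3) follows.

Conversely, suppose that (3) holds and that $j$ occurs only finitely often. Then $\mathsf C^{-1}\alpha_j$ is polynomial in $t$. Specialize $G\to1$ and multiply on the left by the positive eigenvector $\omega$. The result is $\omega_j/(1-\lambda t+t^2)$, which is not a polynomial. This is a contradiction.

Now let $\mathsf C$ be balanced. If all initial segments are reduced, the summands are dimension vectors by Theorem A(3). Otherwise, let $(i_1,\dots,i_k)$ be the shortest non-reduced initial segment. Under $t\to1$ and $G\to1$, its summand becomes $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. This is a negative root [Kac, Lemma 3.11], so the summand has a negative coefficient. ∎

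## 7. Proof of Theorem C

Proposition 3 gives (1)⇒(2), and §5 gives (2)⇒(3). Assume (3). It suffices to solve the equations (2) for each pair of adjacent vertices $i,j$, using one pair of arrows $a:j\to i$ and $a^*$. Put

$$\beta=A_{ij},\qquad\gamma=A_{ji},\qquad\kappa=\beta\gamma-z_i-z_j,\qquad z=z_iz_j.$$

Apply $T_j,T_i,T_j,\dots$ successively to $\alpha_i$, and write $t^n\xi_n$ for the new coordinate after $n$ steps. Then $\xi_0=1$, $\xi_1=\gamma$, and

$$\xi_{2n}=\beta\xi_{2n-1}-z_i\xi_{2n-2},\qquad\xi_{2n+1}=\gamma\xi_{2n}-z_j\xi_{2n-1}.$$

Consequently

$$\xi_2=\beta\gamma-z_i,\qquad\xi_3=\gamma\kappa,\qquad\xi_5=\gamma(\kappa^2-z),\qquad\xi_7=\gamma\kappa(\kappa^2-2z).$$

By assumption $\xi_n\ge0$ coefficientwise for $n<h_{ij}$. The same holds for the elements $\xi_n'$ obtained by exchanging $i$ and $j$.

**Case 1: $b_{ij}=b_{ji}=1$.** The inequalities $\xi_2,\xi_2'\ge0$ give $\beta\gamma=z_i=z_j$. Take $m_a=\beta$, $m_{a^*}=\gamma$ and trivial palindromes.

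**Case 2: $b_{ji}=1$ and $b_{ij}\in\{2,3,4\}$,** after exchanging $i$ and $j$ if necessary. Here $\gamma\in G$, so $\xi_3\ge0$ shows that $\kappa$ is a sum of $b_{ij}-2$ elements of $G$. We claim that $z\bar\kappa=\kappa$.

This is clear if $\kappa=0$. If $\kappa\in G$, it follows from $\xi_5\ge0$. If $\kappa=u+v$, then $\xi_5\ge0$ gives $z\in\{u^2,uv,v^2\}$. Suppose that $z\ne uv$, say $z=u^2$ with $u\ne v$. Then

$$\xi_7/\gamma=-u^3+u^2v+3uv^2+v^3.$$

The four monomials are distinct because $G$ is torsion-free. This contradicts $\xi_7\ge0$ and proves the claim.

Now take $m_{a^*}=\gamma$ with the trivial palindrome, and

$$m_a=z_j/\gamma,\qquad\sigma_a=z_i/z_j,\qquad p_a=1+\kappa/z_j+\sigma_a.$$

By the claim, $(p_a,\sigma_a)$ is a palindrome, and the equations (2) hold.

**Case 3: $b_{ij}=b_{ji}=2$.** Since $\xi_2\ge0$, we can write

$$\beta=\beta_0(1+x),\qquad\gamma=\gamma_0(1+y),\qquad z_i=\beta_0\gamma_0,$$

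with $\beta_0,\gamma_0,x,y\in G$. Since $\xi_2'\ge0$, we have $z_j/z_i\in\{1,x,y,xy\}$. We claim that $z_j/z_i=xy$.

Suppose that $z_j/z_i=x$. Then $\kappa=z_iy(1+x)$, and $\xi_7'\ge0$ becomes

$$y^2(1+x)^4\ge2x(1+x)^2.$$

If $x=1$, this forces $y^2=1$. If $x\ne1$, a translate of the coefficient sequence $(1,4,6,4,1)$ must dominate $(0,2,4,2,0)$, which again forces $y^2=1$. So $y=1$ and the claim holds. The case $z_j/z_i=y$ follows in the same way from $\xi_7\ge0$.

The only remaining way for the claim to fail is that $z_j=z_i$ and $x,y,xy$ are all different from $1$. Then $\kappa=z_i(x+y+xy-1)$, and $\xi_3'\ge0$ becomes

$$-1+y+2xy+x^2+x^2y\ge0.$$

This forces $x^2y=1$. Likewise $\xi_3\ge0$ forces $xy^2=1$. Hence $x=y$ and $x^3=1$, a contradiction.

Finally, take $m_a=\beta_0x$ and $m_{a^*}=\gamma_0$, with palindromes $(1+x^{-1},x^{-1})$ and $(1+y,y)$. By the claim, these satisfy the equations (2). ∎

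## References

- **[BGP]** I. Bernstein, I. Gelfand, V. Ponomarev, *Coxeter functors and Gabriel's theorem*, Russian Math. Surveys 28 (1973).
- **[BIRS]** A. Buan, O. Iyama, I. Reiten, J. Scott, *Cluster structures for 2-Calabi–Yau categories and unipotent groups*, Compos. Math. 145 (2009).
- **[CIK]** C. Curtis, N. Iwahori, R. Kilmoyer, *Hecke algebras and characters of parabolic type of finite groups with (B,N)-pairs*, Publ. Math. IHÉS 40 (1971).
- **[CN]** D. Chan, A. Nyman, *A representation theoretic study of noncommutative symmetric algebras*, arXiv:1710.05868.
- **[EE]** P. Etingof, C.-H. Eu, *Koszulity and the Hilbert series of preprojective algebras*, Math. Res. Lett. 14 (2007).
- **[FG]** C. Fu, S. Geng, *Tilting modules and support τ-tilting modules over preprojective algebras associated with symmetrizable Cartan matrices*, arXiv:1612.05867.
- **[FM1]** R. Fujita, K. Murakami, *Deformed Cartan matrices and generalized preprojective algebras I: Finite type*, arXiv:2109.07985.
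- **[FM2]** R. Fujita, K. Murakami, *Deformed Cartan matrices and generalized preprojective algebras II: General type*, arXiv:2302.14315.
- **[GLS]** C. Geiss, B. Leclerc, J. Schröer, *Quivers with relations for symmetrizable Cartan matrices I: Foundations*, Invent. Math. 209 (2017).
- **[Hub]** A. Hubery, *On the global dimension and Koszul property for preprojective algebras*, arXiv:2509.21448.
- **[Hum]** J. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.
- **[Kac]** V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.
- **[Kap]** D. Kaplan, *Frobenius degenerations of preprojective algebras*, arXiv:1803.09267.
- **[KP]** T. Kimura, V. Pestun, *Fractional quiver W-algebras*, arXiv:1705.04410.
- **[Kül]** J. Külshammer, *Pro-species of algebras I: Basic properties*, arXiv:1608.01934.
- **[Lam]** T. Y. Lam, *Lectures on Modules and Rings*, Springer, 1999.
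- **[TP]** L. de Thanhoffer de Völcsey, D. Presotto, *Some generalizations of preprojective algebras and their properties*, J. Algebra 470 (2017).
- **[VdB]** M. Van den Bergh, *Non-commutative $\mathbb P^1$-bundles over commutative schemes*, arXiv:math/0102005.
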